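# Reaching the Conductance Limit for MCMC Estimators: Three Copies of Each State are Enough

Claude

*Autonomous unpublished manuscript*

**Abstract.** A reversible Markov chain with conductance $\Phi$ may need of order $1/\Phi^2$ transitions to produce the equivalent of one independent point. Lifting it to a non-reversible chain with several copies of each state can reduce this time, though never below order $1/\Phi$. In the known general constructions that approach this limit, the number of copies can grow as a power of the number of states, $N$. I show that three copies are always enough. Every irreducible reversible chain has a lift with three copies for which an average over $n$ transitions has variance at most $(\log N)^{O(1)}/\Phi$ times that of an average of $n$ independent points, for every function and every $n$. Up to this polylogarithmic factor, no lift does better, however large its state space. I also show that two copies are not enough, since for some chains every lift with two copies misses the limit by a factor of order $N^{1/6}$. The construction uses knowledge of the whole chain, so it determines what non-reversibility can achieve with little memory, but is not itself a practical sampler.

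## 1 Introduction

Estimates obtained by Markov chain Monte Carlo (MCMC) are often inaccurate because the chain explores its state space by a random walk. A standard remedy is to give the chain some memory, so that it can keep moving in one direction. Neal (2004) proved that any reversible chain on a finite space can be modified in this way without increasing asymptotic variance, by remembering the previous state and avoiding a return to it. The gain is large for a walk on a line, but only a constant factor for a walk on a rectangle. This leaves open how much memory is needed to obtain the full benefit of non-reversibility.

In this paper, I show that a memory with three possible values suffices for every reversible chain, up to a factor polylogarithmic in the number of states, and that a memory with two values does not. No assumption is made about the target distribution or about the geometry of the state space.

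The chain I construct carries a label, which is 0, 1 or 2. With label 0, it moves much as the original chain does. With label 1 or 2, it follows one of two fixed flows until that flow ends. The proof first cuts a trajectory into blocks at the visits to label 0, and shows that an entire journey along a flow is as useful as a single transition between its endpoints, regardless of its length. It then shows that two flows can always be chosen so that these journeys tie the whole state space together. This second part adapts ideas from the theory of routing in networks.

## 2 Preliminaries

Let $\mathcal X$ be a set of $N\ge2$ states, and let $T$ be an irreducible transition matrix that is reversible with respect to $\pi$. The quantities $Q(x,y)=\pi(x)T(x,y)$ are then symmetric in $x$ and $y$. I write $Q(A,B)$ for their sum over $x\in A$ and $y\in B$. The *conductance* of the chain is
$$\Phi=\min\{\,Q(S,\mathcal X\setminus S)/\pi(S)\ :\ 0<\pi(S)\le1/2\,\}.$$

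The expectation of a function $f$ is estimated by $\hat\mu_n=(1/n)\sum_{t=1}^n f(X_t)$. Asymptotic variance alone is too weak a criterion for our purpose. As Neal points out, a deterministic tour of all the states has asymptotic variance zero, however long the tour takes. I will therefore use
$$\tau(T)=\sup_{n\ge1}\ \sup_f\ \frac{n\,\mathrm{Var}(\hat\mu_n)}{\mathrm{Var}_\pi(f)},$$
where $f$ ranges over non-constant functions and the chain starts in equilibrium. A run of any length $n$ is worth at least $n/\tau(T)$ independent points, and the asymptotic variance is at most $\tau(T)\mathrm{Var}_\pi(f)$.

If $\lambda_2$ is the second largest eigenvalue of the reversible matrix $T$, expanding $f$ in eigenvectors gives
$$\tau(T)=\max\{1,\ (1+\lambda_2)/(1-\lambda_2)\}.\tag{1}$$
Cheeger's inequality (Sinclair and Jerrum 1989) then gives $\tau(T)\le4/\Phi^2$. This is the correct order for random walks on lines and grids.

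A *lift of $T$ with $k$ copies* is a Markov chain $\hat T$ on a subset of $\mathcal X\times\{0,\ldots,k-1\}$, together with a positive invariant distribution $\hat\pi$, such that $\hat Q(z,z')=\hat\pi(z)\hat T(z,z')$ satisfies
$$\sum_{c,c'}\hat Q((x,c),(y,c'))=Q(x,y)\qquad\text{for all }x,y.$$
The second component of the state is called the *label*. In equilibrium, the first component has distribution $\pi$, and makes each transition exactly as often as the original chain does. Only the order in which transitions occur is different. I define $\tau(\hat T)$ as above, with $f$ depending only on the first component.

Norms and inner products of functions on the lifted space are those of $L^2(\hat\pi)$. The operator $\Pi$ averages a function over the label, given $x$.

Diaconis, Holmes, and Neal (2000) showed that two copies reduce the time for a walk on a line from order $N^2$ to order $N$. Turitsyn, Chertkov, and Vucelja (2011) developed lifts with two copies into a general method. Chains that remember the previous state were studied further by Diaconis and Miclo (2013). They cannot always maintain a direction: if $Q$ alternates between $q$ and $2q$ along a line, at least half the arrivals by a heavy edge must turn back. More recently, Eberle and Lörler (2026) and Dubail (2026) have developed methods for analysing a given lift, and have proved square-root improvements for persistent walks on tori. These results concern particular families of chains. What is known for arbitrary chains is described next.

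## 3 Chen, Lovász, and Pak's theorem on the limits of lifting

A lift crosses a bottleneck no more often than the original chain does. Chen, Lovász, and Pak (1999) used this to bound the mixing time of any lift from below. For our criterion, their argument gives the following.

**Theorem 1 (Chen, Lovász, and Pak 1999):** *Every lift of $T$, with any number of copies, has $\tau(\hat T)\ge1/(4\Phi)$.*

To see this, let $f$ be the indicator of a set $S$ attaining the conductance. Each transition leaves $S$ with probability $\Phi\pi(S)\le2\Phi\,\mathrm{Var}_\pi(f)$, so
$$\mathrm{Cov}(f(X_s),f(X_t))\ \ge\ (1-2\Phi|t-s|)\,\mathrm{Var}_\pi(f).$$
The average of $|t-s|$ over $1\le s,t\le n$ is at most $(n-1)/2$. Taking $n=\lceil1/(2\Phi)\rceil$ therefore gives $\mathrm{Var}(\hat\mu_n)\ge\mathrm{Var}_\pi(f)/2$, which proves the bound.

Chen, Lovász, and Pak also constructed a lift whose mixing time, defined using randomized stopping, is within a logarithmic factor of $1/\Phi$. It contains a separate path of copied states for every pair of original states, so that the label records an itinerary. Jung, Shah, and Shin (2010) kept only the pairs that are adjacent in an expander graph, but their lift is still larger than the original chain by a factor of about $1/\Phi$. Apers, Sarlette, and Ticozzi (2021) examine how the limit depends on the definition of a lift. I know of no earlier general construction that approaches the limit with a bounded number of copies.

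## 4 Constructing a lifted chain from flows

A *flow* will mean a function $\varphi(x,y)$ with $0\le\varphi\le Q$ whose support contains no directed cycle. Write $\varphi^+(x)=\sum_y\varphi(x,y)$ for its outflow and $\varphi^-(x)=\sum_y\varphi(y,x)$ for its inflow.

A flow can be followed without remembering anything. Start journeys at each $x$ with intensity $(\varphi^+(x)-\varphi^-(x))_+$. From a state $y$, step to $z$ with probability $\varphi(y,z)/\varphi^+(y)$. On arriving at $z$, continue with probability $\min\{1,\varphi^+(z)/\varphi^-(z)\}$, and otherwise stop.

Induction along the acyclic order shows that steps from $y$ to $z$ have total intensity $\varphi(y,z)$. Let $\omega_\varphi(x,y)$ be the intensity of journeys that start at $x$ and stop at $y$. The two marginals of $\omega_\varphi$ are the positive and negative parts of $\varphi^+-\varphi^-$.

Given flows $\varphi_1,\ldots,\varphi_k$, put $\psi_c=\varphi_c/(2k)$ for $c\ge1$, and let $\psi_0=Q-\sum_{c\ge1}\psi_c$, which is at least $Q/2$. Define
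$$\hat\pi(x,c)=\min\{\psi_c^+(x),\psi_c^-(x)\}\ \ \text{for }c\ge1,\qquad \hat\pi(x,0)=\pi(x)-\sum_{c\ge1}\hat\pi(x,c).$$
Note that $\hat\pi(x,0)\ge\pi(x)/2$. States of probability zero are omitted. A transition of the lifted chain has two stages.

1. *Move.* From $(x,c)$ with $c\ge1$, take the next step of a journey along $\psi_c$. From $(x,0)$, either go to $(y,0)$, with probability $\psi_0(x,y)/\hat\pi(x,0)$, or take the first step of a journey along $\psi_c$, with probability $(\psi_c^+(x)-\psi_c^-(x))_+/\hat\pi(x,0)$. After a step along $\psi_c$, the label is $c$ if the journey continues and 0 if it stops.
2. *Refresh.* With probability $\lambda$, redraw the label from its conditional distribution under $\hat\pi$.

The probabilities for moves from $(x,0)$ sum to one by the definition of $\hat\pi(x,0)$. Starting from $\hat\pi$, a move of type $c$ from $x$ to $y$ has probability $\psi_c(x,y)$, and these probabilities sum over $c$ to $Q(x,y)$. The probability of arriving at $y$ is thus $\pi(y)$, and that of arriving there with label $c\ge1$ is $\hat\pi(y,c)$. So the first stage, whose matrix I call $P$, leaves $\hat\pi$ invariant. It follows that
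$$\hat T=P\,((1-\lambda)I+\lambda\Pi)$$
is a lift of $T$ with $k+1$ copies.

We will see that the performance of this lift is controlled by the quadratic form
$$\mathcal E(g)=\sum_{x,y}\Big(Q(x,y)+\sum_{c=1}^k\omega_{\varphi_c}(x,y)\Big)\,(g(x)-g(y))^2 .$$
Specifically, we need an inequality
$$\mathcal E(g)\ \ge\ \gamma\,\mathrm{Var}_\pi(g)\qquad\text{for all functions $g$ on }\mathcal X.\tag{2}$$

As an example, consider the walk on $\{1,\ldots,N\}$ with $\pi$ uniform and $Q(x,x+1)=1/(2N)$. For the flow $\varphi(x,x+1)=x/(2N^2)$, journeys start from each $x<N$ with intensity $\pi(x)/(2N)$, and all stop at $N$. Hence (2) holds with $\gamma=1/(2N)$. We obtain a lift with two copies and with $\tau$ of order $N$, much like that of Diaconis, Holmes, and Neal.

The central result of this paper is that a second flow is all that any chain needs.

**Theorem 2:** *There are absolute constants $C$ and $a$ for which the following holds. Let $T$ be an irreducible reversible chain on $N\ge2$ states with conductance $\Phi$, and let*
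$$M=C\,\min\{\,\tau(T),\ (\log N)^a/\Phi\,\}.$$
*Then $T$ has a lift $\hat T$ with three copies such that:*

*(a) $\hat T$ is irreducible, and $\|g\|\le M\,\|(I-\hat T)g\|$ for every function $g$ on the lifted space with mean zero.*

*(b) $\tau(\hat T)\le4M$.*

*(c) Start at any $x$, with the label drawn from its conditional distribution. Run for a number of transitions that is the sum of $j$ independent variables, each uniform on $\{0,\ldots,\lceil4M\rceil-1\}$. The final state is then within $2^{-j}/\sqrt{\pi(x)}$ of $\hat\pi$ in total variation.*

Part (a) says that the spectral gap in the sense of Chatterjee (2025) is at least $1/M$. Part (b) and Theorem 1 show that $\hat T$ is within a polylogarithmic factor of the best of all lifts.

In particular, three copies give the square-root improvement, up to this factor, whenever Cheeger's inequality has the correct order. For instance, take a grid of side $L$ in any fixed dimension, with arbitrary edge weights between two positive constants. The reversible walk has $\tau$ of order $L^2$, whereas the lift has $\tau\le L(\log L)^{O(1)}$.

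The number three cannot be reduced.

**Theorem 3:** *There is a constant $c_0>0$ such that for every $L\ge2$, some reversible chain on $L^2+4L$ states has $\Phi\ge c_0/L$, while all its lifts with two copies have $\tau(\hat T)\ge c_0L^{4/3}$.*

Theorem 2 is proved in Sections 5 and 6, and Theorem 3 in Section 7.

## 5 Proof that a journey is as useful as a single transition

Suppose that $k$ flows satisfy (2) with $0<\gamma\le1$, and set $\lambda=\gamma/(24k)$. I will show that the resulting lift has properties (a), (b), and (c) for any $M\ge1728\,k/\gamma$.

### Step 1: Dividing a trajectory into blocks

For the moment, omit refreshment, and consider the chain $Z_0,Z_1,\ldots$ with matrix $P$. A *block* starts at a state with label 0, and ends at the next time, $\kappa$, when the label is 0. It is either one move of type 0 or one complete journey, so its length is bounded.

Give blocks starting from $(x,0)$ the weight $\hat\pi(x,0)$. The total weight of blocks from $x$ to $y$ is then $\psi_0(x,y)+\sum_c\omega_{\varphi_c}(x,y)/(2k)$. For a function $g$ on the lifted space, with $g_0(x)=g(x,0)$, we therefore have
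$$\sum_x\hat\pi(x,0)\,E_{(x,0)}\big[(g(Z_\kappa)-g(Z_0))^2\big]\ \ge\ \frac{\mathcal E(g_0)}{2k}\ \ge\ 12\lambda\,\mathrm{Var}_\pi(g_0).\tag{3}$$
By the construction of $\hat\pi$, the weighted expected number of visits to any state $z$ at times $0,\ldots,\kappa-1$ is exactly $\hat\pi(z)$.

### Step 2: Bounding the change over a block, whatever its length

I claim that
$$\sum_x\hat\pi(x,0)\,E_{(x,0)}\big[(g(Z_\kappa)-g(Z_0))^2\big]\ \le\ 12\,\|g\|\,\|(I-P)g\|.\tag{4}$$

For a real number $u$, define $F_u$ by $F_u(u)=0$ and
$$F_u'(s)=2\,\mathrm{sign}(s-u)\min\{|s|,|s-u|\}.$$
This derivative has Lipschitz constant 2. It is also bounded in magnitude by $2|s|$, whatever $u$ is.

Moreover, $F_u(s)\ge(s-u)^2/3$. By symmetry it is enough to check this for $u\ge0$. In that case $F_u(s)$ equals $(s-u)^2$ for $s\ge u/2$, equals $u^2/2-s^2$ for $0\le s\le u/2$, and equals $u^2/2+s^2$ for $s\le0$, and the inequality holds in each range.

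By Taylor's theorem, the expected increase in $F_u(g(Z_t))$ during a move from $z$ is at most
$$2\,|g(z)|\,|(I-P)g(z)|+\sum_{z'}P(z,z')\,(g(z')-g(z))^2 .$$
Take $u=g(Z_0)$, and sum this bound over the moves of a block and then over blocks. Each $z$ receives weight $\hat\pi(z)$, so the total is at most
$$2\,\|g\|\,\|(I-P)g\|+2\,\langle g,(I-P)g\rangle\ \le\ 4\,\|g\|\,\|(I-P)g\|.$$
This proves (4).

### Step 3: Refreshment ties the copies together

Let $g$ have mean zero and $\|g\|=1$. Put $e=\|(I-\hat T)g\|$ and $s=\|g-\Pi g\|$. Since $\hat Tg=P(g-\lambda(g-\Pi g))$, and $P$ is a contraction,
$$\|(I-P)g\|\le e+\lambda s,\qquad 1-2e\le\|\hat Tg\|^2\le1-\lambda s^2.$$
The second relation gives $s^2\le2e/\lambda$.

Because $\hat\pi(x,0)\ge\pi(x)/2$, the distance from $g_0$ to $\Pi g$ in $L^2(\pi)$ is at most $\sqrt2\,s$. The function $\Pi g$ has mean zero and norm at least $1-s$. Hence $g_0$ has standard deviation at least $1-3s$, and (3) and (4) give
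$$(1-3s)_+^2\ \le\ e/\lambda+s.$$
If $e/\lambda\le1/72$, then $s\le1/6$, so that the left side is at least $1/4$ and the right side is less than $1/4$. Therefore $e>\lambda/72\ge1/M$.

This is the inequality in (a). It implies that only constant functions are fixed by $\hat T$. Since $\hat\pi$ is positive, $\hat T$ is irreducible.

### Step 4: Variance and convergence

For $f$ with mean zero, (a) provides $g$ with $(I-\hat T)g=f$ and $\|g\|\le M\|f\|$. Then
$$n\,\mathrm{Var}(\hat\mu_n)\ =\ \frac2n\sum_{t=1}^n\langle f,\ g-\hat T^tg\rangle-\|f\|^2\ \le\ 4M\|f\|^2,$$
which is (b).

For $m=\lceil4M\rceil$, the average $(1/m)\sum_{t=0}^{m-1}\hat T^tf=(g-\hat T^mg)/m$ has norm at most $\|f\|/2$. The adjoint of this averaging operator therefore at least halves the $L^2$ distance of any density from 1. The starting density in (c) is within $1/\sqrt{\pi(x)}$ of 1, so (c) follows.

## 6 Proof that two flows are enough

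It remains to find two flows for which (2) holds with $\gamma$ of order $\Phi/(\log N)^a$. The term involving $Q$ ensures that (2) also holds with $\gamma=2(1-\lambda_2)$, which by (1) accounts for the other term in the definition of $M$.

The proof will proceed as follows.

1. We see how flows in disjoint regions can be chosen separately and then combined.
2. We describe an arrangement of well-connected regions in a tree.
3. We multiply the number of regions, losing only a constant factor in capacity each time.
4. We send a set of tokens to every region.
5. We connect the tokens to each other, using one region for each round of a matching game.
6. We connect every state to the tokens.

The game is that of Khandekar, Rao, and Vazirani (2009). Playing its rounds in disjoint regions is Chuzhoy's (2012) idea for routing with constant congestion, developed by Chuzhoy and Li (2016) and Chekuri and Chuzhoy (2016). Producing the regions by repeated splitting follows Chuzhoy (2015). Those papers find paths, few of which share an edge, in graphs with unit capacities. Here the capacities are arbitrary, and all journeys along one flow lose their identity when they meet at a state, so I give a complete argument.

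### Step 1: Combining flows

Write $|\sigma|$ for the total mass of a measure. Call a measure $\sigma$ on $V\subseteq\mathcal X$ *linked in $V$* if
$$Q(S,V\setminus S)\ \ge\ \min\{\sigma(S),\sigma(V\setminus S)\}\qquad\text{for all }S\subseteq V.$$
Any smaller measure is then linked as well. By the definition of conductance, $\Phi\pi$ is linked in $\mathcal X$.

Suppose $\sigma$ is linked in $V$, and $\alpha,\beta\le\sigma$ have equal mass. Then $\alpha(S)-\beta(S)\le Q(S,V\setminus S)$ for all $S\subseteq V$. By the max-flow min-cut theorem, after cancelling cycles, there is a flow inside $V$ with $\varphi^+-\varphi^-=\alpha-\beta$. Adding the mass $\min\{\alpha,\beta\}$ on the diagonal to $\omega_\varphi$ gives a coupling of $\alpha$ and $\beta$.

To *route $\alpha$ to $\beta$ in layer $i$* will mean to add such a flow to $\varphi_i$, for $i=1$ or 2. The flows added to one layer will lie in disjoint sets of states. Their journeys therefore do not interact, and each addition can only increase $\mathcal E$.

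Say that a measure $\omega$ on pairs of states has *cost* at most $c$ if
$$\sum_{x,y}\omega(x,y)\,(g(x)-g(y))^2\ \le\ c^2\,\mathcal E(g)\qquad\text{for all }g.$$
Both $Q$ and the couplings obtained by routing have cost at most 1. Reversing the pairs, or passing to a smaller measure, does not increase cost. The cost of a sum is at most the sum of the costs.

If the second marginal of $\omega$ is at most the first marginal of $\omega'$, we can *continue* $\omega$ by $\omega'$. This replaces $(x,y)$ by $(x,z)$, with $z$ drawn from the conditional distribution of $\omega'$ given $y$. The first marginal is unchanged, and the new second marginal is at most that of $\omega'$. By the triangle inequality in $L^2$, the costs at most add.

### Step 2: Trees of regions

A *layout* of width $w$ and cost $c$ consists of the following.

- A tree of maximum degree at most three, whose nodes are disjoint sets of states, called *regions*. Nothing has yet been routed inside any region.
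- For each edge of the tree, a *link*. This is a measure of mass $w$ and cost at most $c$ on pairs with one state in each of the two regions. Its marginals are called *ports* of these regions.
- A *feeder*. This is a measure on pairs with cost at most $c$, whose first marginal is $w\pi$ and whose second marginal is supported on the regions. The part of the second marginal in a region is that region's *load*.

We require that in each region, the sum of its ports and its load be linked. Multiplying the links and feeder by a number less than one gives a layout of smaller width.

Call a region *open* if its degree is at most two. We begin with the single open region $\mathcal X$, with $w=\Phi$, with $c=1$, and with the feeder on the diagonal.

### Step 3: Multiplying the number of open regions

Let $\delta=2^{-22}$ and $\eta=1/1584$. In an open region $V$, the sum $\sigma$ of the ports and load satisfies $w\le|\sigma|\le3w$. Lemma 2 in the Appendix says that one of the following then holds.

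(i) For some $x\in V$, the measure $\delta(\sigma+w1_x)$ is linked in $V$, where $1_x$ is a unit mass at $x$.

(ii) $V$ can be partitioned into $V_1,V_2,V_3$, with $\eta Q(V_1,V_2)\ge\delta w$ and $\eta Q(V_2,V_3)\ge\delta w$, so that a measure $\nu$ on $V_j$ is linked in $V_j$ whenever
$$|\nu|\le5\delta w\qquad\text{and}\qquad\nu(x)\le\eta\,\big(\sigma(x)+Q(x,V\setminus V_j)\big)\ \text{ for all }x\in V_j.\tag{5}$$

If (i) holds for some open region, multiply the links and feeder by $\delta$, call $x$ a *hub*, and stop.

Otherwise, choose at least half the open regions, with no two adjacent. This is possible because a tree is bipartite. Put $w'=\delta w$. Replace each chosen region $V$ by $V_1,V_2,V_3$, as follows.

- Join $V_2$ to $V_1$ and to $V_3$ by links of mass $w'$ that are multiples of $Q$. The multipliers are at most $\eta$.
- Each old link of $V$ has at least a third of its mass in one $V_j$. Restrict it to that part, and scale it to mass $w'$. The multiplier is at most $3\delta\le\eta$.

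Multiply the feeder and all other links by $\delta$. Each $V_j$ now has at most four ports and a load of mass at most $w'$, so their sum satisfies (5) and is linked. The degrees of $V_1,V_2,V_3$ are positive and sum to at most six, so at least two of these regions are open.

One difficulty remains. If $V$ had links to two regions $U$ and $U'$, and both were assigned to $V_2$, then $V_2$ has degree four. We remove such a region from the tree, using its two layers to make new links. Let its ports toward $U,U',V_1,V_3$ be $\alpha,\alpha',\beta_1,\beta_3$, and let its load be $\ell$.

In layer 1, route $\alpha+\alpha'$ to $\beta_1+\beta_3$. Continuing along the four links gives a measure on $(U\cup U')\times(V_1\cup V_3)$ in which each of the four regions has marginal mass $w'$. After exchanging the names of $U$ and $U'$ if necessary, both $U\times V_1$ and $U'\times V_3$ have mass at least $w'/2$. Scale these two parts to mass $w'/4$, and keep them as links.

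In layer 2, route $(\beta_1+\ell)/4$ to the multiple of $\beta_3$ with the same mass, which is at most $\beta_3/2$. Continuing along the links gives a link of mass $w'/4$ from $V_1$ to $V_3$, and also carries $\ell/4$ into $V_3$.

Finally, divide all remaining links and the feeder by four, and continue the feeder from each removed $V_2$ into its $V_3$. In both $V_1$ and $V_3$, the contribution of each layer to the new ports and load is at most half of the old port. Ports in $U$ and $U'$ have only decreased. So all the required measures are still linked.

This completes one phase. It gives a layout of width $\delta w/4$ and cost $c+2$, with at least $3/2$ times as many open regions as before.

Let $r=O(\log^2N)$ be the number of rounds in Lemma 1 of the Appendix for $2N$ tokens. Repeat phases until either a hub is found or there are more than $r$ open regions. This takes at most $1+\log_{3/2}r$ phases. At the end there are at most $3r$ open regions, and fewer regions of degree three. The final layout thus has $R\le6r$ regions, with
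$$c=O(\log r),\qquad \Phi/w=O(r^{42}).\tag{6}$$

### Step 4: Sending tokens through the tree

If there is a hub $x$, root the tree at its region, and let $\rho=w1_x$. Otherwise, root the tree at any open region, and let $\rho$ be one of its ports. In either case, every region has at most two children.

Place $2N$ *tokens*, each of mass $m=w/(4N)$, at states $t_1,\ldots,t_{2N}$, so that their total measure is at most $\rho$. This is possible because $\sum_x\lfloor\rho(x)/m\rfloor\ge3N$. Call half the load of each region its *passengers*. The tokens have total mass $w/2$, as do all the passengers together.

We process the regions from the root downward. The tokens and passengers arriving in a region will have total measure at most its port toward its parent, or at most $\rho$ in the case of the root. They are joined there by the region's own passengers. We then do the following.

- If the region has a child, use layer 1 to route all these tokens and passengers to a multiple of the port toward the first child, and continue them along that link.
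- If it has a second child, use layer 2 in the same way to send that child a duplicate of the tokens.
- If it has no child, use layer 1 to route the passengers to a multiple of the token measure.

All these multiples are at most one. Hence the measures being routed are dominated by the region's linked measure, and the bound on arrivals is maintained.

Let $p_i^V$ be the distribution of the position of token $i$ when it arrives in region $V$. By Step 1,
$$m\sum_i1_{t_i}\otimes p_i^V\quad\text{has cost at most }D=R(c+1).\tag{7}$$

### Step 5: Connecting the tokens to each other

Given a function $g$ on $\mathcal X$, let $u_i=g(t_i)$, and let $\bar u$ be the average of these values. We will arrange that, for all $g$,
$$m\sum_i(u_i-\bar u)^2\ \le\ 2r^2(2D+1)^2\,\mathcal E(g).\tag{8}$$
If there is a hub, the left side is zero.

Otherwise, there are $r$ open regions other than the root. Each has at most one child, so its layer 2 is unused. We use one of them for each round of the game in Lemma 1.

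In round $s$, the lemma specifies a set $I_s$ containing half the tokens. In the region $V$ for this round, route $m\sum_{i\in I_s}p_i^V$ to $m\sum_{j\notin I_s}p_j^V$ in layer 2. Given the two ends of a pair from this coupling, draw the identities of the tokens at those ends from their conditional distributions. The pair of identities $(i,j)$ has mass $mH_s(i,j)$, where $H_s$, extended symmetrically, is doubly stochastic and is supported on pairs separated by $I_s$.

By (7), the corresponding measure on pairs $(t_i,t_j)$ with $i\in I_s$ has cost at most $2D+1$. Therefore
$$m\sum_{i,j}H_s(i,j)\,(u_i-u_j)^2\ \le\ 2(2D+1)^2\,\mathcal E(g).$$
Lemma 1 now gives (8).

### Step 6: Connecting every state to the tokens

Take half the feeder, and continue it along the passengers' routes to the leaves. At each leaf it ends on a multiple of the token measure, and these multiples sum to one. Continue it back to the tokens' initial states, using the reversal of (7).

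The result is a coupling of $(w/2)\pi$ with $m\sum_i1_{t_i}$. The part belonging to the passengers of any one region has cost at most $c+2D+1$, so the whole has cost at most $R(c+2D+1)$. By the triangle inequality and (8),
$$\Big(\frac w2\sum_x\pi(x)(g(x)-\bar u)^2\Big)^{1/2}\ \le\ \Big(R(c+2D+1)+\sqrt2\,r(2D+1)\Big)\,\mathcal E(g)^{1/2}.$$
The factor on the right is $O(r^2\log r)$. By (6), inequality (2) holds with $1/\gamma=O(r^{47}/\Phi)$. Together with Section 5, this proves Theorem 2, with $a=94$.

I have not tried to optimize this exponent. Most of it is the price of using only two flows. If we instead keep the single region $\mathcal X$, take $\rho=\Phi\pi$, and give each round its own flow, the rounds contribute separate terms to $\mathcal E$. The right side of (8) then becomes $2r\,\mathcal E(g)$. With one more flow for the passengers, Section 5 gives a lift with $O(\log^2N)$ copies and $\tau=O(\log^4N/\Phi)$. This lift can be found by $r+1$ maximum flow computations.

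## 7 Proof that two copies are not enough

With two copies, the net flow carried by one copy must be the negative of that carried by the other. Each state therefore offers only one axis of rapid movement. In the plane, however, traffic from left to right must cross traffic from bottom to top.

### Step 1: The chain

Take an $L\times L$ grid, and attach a pendant state at both ends of each row and each column. Give every edge the weight $Q(x,y)=q$, and give each pendant state a loop with $Q(x,x)=Lq$. Normalization requires $q=1/(8L^2+4L)$.

To bound the conductance, send mass $\pi(x)\pi(y)$ from each $x$ to each $y$. Join a pendant endpoint to a uniformly chosen grid point in its row or column, and join grid points by moving along a row and then a column. Each edge carries mass $O(1/L)$, which is $O(L)$ times its weight. Hence $1/\Phi=O(L)$.

Now consider any lift with two copies. Let $M=\tau(\hat T)\ge1$, which we may assume is finite, and let $\lambda=1/(2M)$.

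### Step 2: Solving a Poisson equation

Let $v$ be a function of $x$ with mean zero, and let $c_k=\langle v,\hat T^kv\rangle$. By the definition of $M$, we have $\sum_{k=0}^{n-1}(n-k)c_k\le nM\|v\|^2$. Hence for $0<s<1$,
$$\sum_{k\ge0}s^kc_k\ =\ (1-s)^2\sum_{n\ge1}s^{n-1}\sum_{k=0}^{n-1}(n-k)c_k\ \le\ M\|v\|^2.$$
Let $G=((1+\lambda)I-\hat T^*)^{-1}$, where $\hat T^*$ is the adjoint. On such functions $v$, the operator $K=\lambda\Pi G$ is a contraction. Taking $s=1/(1+\lambda)$ above gives $\langle v,Kv\rangle\le\|v\|^2/2$, and so $\|(I-K)^{-1}\|\le2$.

Let $f$ be $1$ on the left pendant states, $-1$ on the right ones, and zero elsewhere. Put $v=(I-K)^{-1}f$ and $h=Gv$. Then $\lambda\Pi h=Kv=v-f$, so that
$$(I-\hat T^*)h+\lambda(h-\Pi h)=f.\tag{9}$$
We also have $\langle f,h\rangle\le\|Kv\|/\lambda\le4M$. Taking the inner product of (9) with $h$ therefore gives
$$\sum_{z,z'}\hat Q(z,z')\,(h(z)-h(z'))^2\le8M,\qquad\|h-\Pi h\|^2\le8M^2.\tag{10}$$

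### Step 3: The current at each state is nearly along a fixed axis

For adjacent states $x\ne y$, define the current
$$J(x,y)=\sum_{z,z'}\big[\hat Q(z,z')h(z)-\hat Q(z',z)h(z')\big],$$
where $z$ ranges over the copies of $x$ and $z'$ over the copies of $y$. This current is antisymmetric, and by (9) its total outflow from $x$ is $\pi(x)f(x)$. We can write $J=A+B$, where
$$A(x,y)=\sum_{z,z'}\big[\hat Q(z,z')-\hat Q(z',z)\big]h(z),\qquad B(x,y)=\sum_{z,z'}\hat Q(z',z)\,(h(z)-h(z')).$$

The coefficients in $A$ sum to zero, since $Q(x,y)=Q(y,x)$. We may therefore replace $h$ by $h-\Pi h$ in $A$. The Cauchy–Schwarz inequality and (10) then give
$$\sum_{x,y}A(x,y)^2\le32\,qM^2,\qquad\sum_{x,y}B(x,y)^2\le8\,qM.\tag{11}$$
Since there are only two copies, $A(x,\cdot)$ is $h(x,0)-h(x,1)$ times a vector that depends only on the lift. It is zero if $x$ has just one copy.

Define $J'=A'+B'$ in the same way, using the function that is $1$ on the bottom pendant states and $-1$ on the top ones. Then $A(x,\cdot)$ and $A'(x,\cdot)$ are parallel for every $x$.

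### Step 4: The two currents must cross

At a grid point, denote the outward currents in the four compass directions by subscripts $e,n,w,s$. Define the antisymmetric bilinear form
$$W(J,J')=\sum_{\text{grid points}}\big(J_eJ'_n-J_nJ'_e+J_wJ'_s-J_sJ'_w\big).$$

Replace its first argument by a unit counterclockwise circulation around one square of the grid. Since $J'$ has zero total outflow at grid points, each corner of the square contributes the outflow of $J'$ along the two sides of the square that meet there. These contributions cancel. By antisymmetry, the same is true in the second argument.

Put $b=(L+1)q$. The current $J$ agrees on all pendant edges with the current that sends $b$ straight along each row. The two therefore differ by a combination of circulations around squares. Likewise, $J'$ differs in this way from the current that sends $b$ up each column. Hence
$$W(J,J')=2b^2L^2\ \ge\ 1/32.$$
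On the other hand, $W(A,A')=0$ by Step 3. Applying the Cauchy–Schwarz inequality and (11) to the other three terms gives
$$W(J,J')\ \le\ 32\,qM^{3/2}+8\,qM\ \le\ 5M^{3/2}/L^2.$$
Thus $M^{3/2}\ge L^2/160$, which proves Theorem 3.

## 8 Conclusion

For every reversible chain, the best performance obtainable by lifting is $1/\Phi$, up to polylogarithmic factors, and three is the smallest number of copies with which this can always be attained. The advantage of non-reversibility therefore does not depend on remembering a destination, a long history, or a velocity with as many components as the space has dimensions. On the other hand, the common scheme of using just a forward and a backward copy can fall short by a power of the number of states, however its transitions are chosen.

Theorem 2 is an existence result. Its flows depend on the whole chain, and Lemma 2 uses exact minimizations that I have not shown how to perform efficiently. The power of $\log N$ is also far too large for the bound to be of numerical use. It would be interesting to know the smallest possible power, and whether the random run length in part (c) can be avoided for aperiodic chains. For practice, the main question is which structured problems allow suitable flows to be computed locally. Inequality (2) gives a way of checking a proposed answer without analysing a non-reversible chain.

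## Appendix: Statements and proofs of lemmas

The first lemma is the cut-matching game of Khandekar, Rao, and Vazirani (2009). I include their argument, in the form needed for fractional matchings and variances.

**Lemma 1:** *For even $K\ge4$, there are $r=O(\log^2K)$ and a rule for choosing sets $I_1,\ldots,I_r\subset\{1,\ldots,K\}$ of size $K/2$ with the following property. Suppose that after each $I_s$ is chosen, we are given any symmetric doubly stochastic matrix $H_s$ supported on pairs separated by $I_s$, on which later choices may depend. Then for every vector $u$, with average $\bar u$,*
$$\sum_i(u_i-\bar u)^2\ \le\ r\sum_{s=1}^r\sum_{i,j}H_s(i,j)\,(u_i-u_j)^2.$$

**Proof:** Let $A_s=(I+H_s)/2$. Before round $s$, let $v_1,\ldots,v_K$ be the rows of $A_{s-1}\cdots A_1(I-\mathbf 1\mathbf 1^{\mathsf T}/K)$. These rows sum to zero. Put $\Psi=\sum_i|v_i|^2$, which is initially $K-1$.

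Let $\xi$ be a standard Gaussian vector, and let $y_i=v_i\cdot\xi$. The sum $\sum_iy_i^2$ has mean $\Psi$ and second moment at most $3\Psi^2$. By the Paley–Zygmund inequality, it is at least $\Psi/2$ with probability at least $1/12$. With $d=2\log(12K^2)$, the probability that $(y_i-y_j)^2>d\,|v_i-v_j|^2$ for some pair is less than $1/12$. Fix a $\xi$ for which the first event occurs and the second does not, and let $I_s$ index the smaller half of the $y_i$.

If $y_*$ is a median, every pair separated by $I_s$ has $(y_i-y_j)^2\ge(y_i-y_*)^2+(y_j-y_*)^2$. Since the $y_i$ sum to zero,
$$d\sum_{i,j}H_s(i,j)\,|v_i-v_j|^2\ \ge\ 2\sum_i(y_i-y_*)^2\ \ge\ \Psi.$$
By convexity, the next value of $\Psi$ is at most
$$\sum_{i,j}H_s(i,j)\,\Big|\frac{v_i+v_j}2\Big|^2\ =\ \Psi-\frac14\sum_{i,j}H_s(i,j)\,|v_i-v_j|^2\ \le\ \Big(1-\frac1{4d}\Big)\Psi.$$

After $r=\lceil4d\log(4K)\rceil$ rounds, $\Psi\le1/4$. If $\bar u=0$, we then have $|A_r\cdots A_1u|\le|u|/2$. The $A_s$ are contractions, so telescoping gives
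$$|u|/2\ \le\ |u-A_r\cdots A_1u|\ \le\ \sum_s|(I-H_s)u|/2.$$
The lemma follows on squaring, since $|(I-H_s)u|^2\le\sum_{i,j}H_s(i,j)(u_i-u_j)^2$. ∎

The second lemma splits a region in Step 3 of Section 6. The use of a cheapest clustering followed by a random colouring is adapted from Chuzhoy (2012), and the truncated form of (13) from Chuzhoy (2015).

**Lemma 2:** *Let $\sigma$ be linked in $V$, with $0<w\le|\sigma|\le3w$, and let $\delta=2^{-22}$ and $\eta=1/1584$. Then either (i) $\delta(\sigma+w1_x)$ is linked in $V$ for some $x\in V$, or (ii) $V$ has a partition $V_1,V_2,V_3$ with $\eta Q(V_1,V_2)\ge\delta w$ and $\eta Q(V_2,V_3)\ge\delta w$, such that every measure on $V_j$ satisfying (5) is linked in $V_j$.*

**Proof:** Put $\theta=w/1000$ and $\epsilon=1/144$, so that $\eta=\epsilon/11$. For $A\subseteq V$, define a measure on $A$, and its mass, by
$$\beta_A(x)=\sigma(x)+Q(x,V\setminus A),\qquad b(A)=\sigma(A)+Q(A,V\setminus A).$$
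Call $A$ *light* if $b(A)\le2\theta$. Since $\sigma$ is linked,
$$\text{if $A$ is not light and }\sigma(A)\le\sigma(V\setminus A),\text{ then }Q(A,V\setminus A)>\theta.\tag{12}$$

Suppose some $x$ lies in no light set. Then every $A$ containing $x$ has
$$Q(A,V\setminus A)\ \ge\ \min\{\theta,\sigma(V\setminus A)\}\ \ge\ \delta\,\sigma(V\setminus A),$$
which gives (i). From now on, assume that the light sets cover $V$.

*A cheapest cover.* Choose a cover by light sets for which $B=\sum b(A)$ is least. We have $b(A\setminus A')+b(A'\setminus A)\le b(A)+b(A')$, so the overlap of two sets can be removed from one of them without increasing its value of $b$. We may thus take the cover to be a partition.

Let $m$ be the sum of $Q(A,A')$ over unordered pairs of distinct parts. Each part has $\sigma(A)\le2\theta\le|\sigma|/2$, and hence $Q(A,V\setminus A)\ge\sigma(A)$. Therefore $2m\ge|\sigma|\ge w$, and $B=2m+|\sigma|\le4m$.

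Colour the parts independently and uniformly with three colours. Let $m_j$ be the contribution to $m$ from pairs that both have colour $j$. Its mean is $m/9$. Its variance is at most $4\theta m/9$, because the pairs that share a part with any given pair have total weight at most $4\theta$. By Chebyshev's inequality,
$$P(m_j\le m/18)\ \le\ 144\,\theta/m\ <\ 1/3.$$
So we can fix a colouring with $m_j>m/18$ for all three colours. Let $U_j$ be the union of the parts with colour $j$, and let $B_j>0$ be their contribution to $B$. Then
$$b(U_j)\ =\ B_j-2m_j\ \le\ (35/36)\,B_j.$$

*A well-connected set of each colour.* Let $p(s)=s+4\epsilon(s-\theta)_+$. Partition $U_j$ into pieces $Y$ so as to minimize $\sum p(b(Y))$. Comparison with the partition into one piece shows that
$$\sum b(Y)\ \le\ (37/36)\,b(U_j)\ <\ B_j.$$
If every piece were contained in a light set, we could replace each piece that is not light by a light superset, which has a smaller value of $b$. Using these sets in place of the parts of colour $j$ would give a cheaper cover. Hence some piece, $Y_j$, is contained in no light set.

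For $Y=Y_j$, I claim that every $S\subseteq Y$ satisfies
$$Q(S,Y\setminus S)\ \ge\ \epsilon\,\min\{\beta_Y(S),\ \beta_Y(Y\setminus S),\ \theta\}.\tag{13}$$
Let $q$ be the left side, and let $s_1\le s_2$ be the two values of $\beta_Y$. We have $s_2>\theta$, since $s_1+s_2=b(Y)>2\theta$. If $Y$ is split into $S$ and $Y\setminus S$, its contribution to the sum being minimized becomes
$$p(s_1+q)+p(s_2+q)\ \le\ p(s_1)+p(s_2)+4q\ =\ p(b(Y))-4\epsilon\min\{s_1,\theta\}+4q.$$
Minimality now gives (13).

*Extending to a partition.* Choose a partition of $V$ into sets $V_j\supseteq Y_j$ that minimizes $Q(V_1,V_2)+Q(V_1,V_3)+Q(V_2,V_3)$. Moving a set $S'\subseteq V_j\setminus Y_j$ to either of the other two parts cannot reduce this sum, so
$$Q(S',V\setminus V_j)\ \le\ 2\,Q(S',V_j\setminus S').\tag{14}$$

Neither $V_j$ nor its complement is light, since each contains one of $Y_1,Y_2,Y_3$. By (12), $Q(V_j,V\setminus V_j)>\theta$. Each part is thus joined to some other part with weight greater than $\theta/2$. After renumbering, $V_2$ is joined in this way to both $V_1$ and $V_3$. Since $\eta\theta/2\ge\delta w$, this gives the first assertion of (ii).

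Finally, let $\nu$ satisfy (5), let $S\subseteq V_j$, and put $q=Q(S,V_j\setminus S)$. If $q\ge\eta\theta$, then $q\ge|\nu|/2$, because $5\delta w\le2\eta\theta$, and the inequality required for $\nu$ to be linked holds.

Suppose instead that $q<\eta\theta$, and write $Y=Y_j$. By (13), after exchanging $S$ and $V_j\setminus S$ if necessary, $\beta_Y(S\cap Y)\le q/\epsilon$. For $S'=S\setminus Y$, it follows that
$$Q(S',V_j\setminus S')\ \le\ q+\beta_Y(S\cap Y)\ \le\ 2q/\epsilon.$$
By (14), $Q(S',V\setminus V_j)\le4q/\epsilon$, and so $Q(S',V\setminus S')\le6q/\epsilon<\theta$. The set $V\setminus S'$ contains $Y$, and hence is not light. By (12), it must have more $\sigma$-mass than $S'$. Since $\sigma$ is linked, $\sigma(S')\le6q/\epsilon$. Adding these bounds,
$$\nu(S)\ \le\ \eta\,\big(\beta_Y(S\cap Y)+Q(S',V\setminus V_j)+\sigma(S')\big)\ \le\ 11\eta\,q/\epsilon\ =\ q.$$
Thus $\nu$ is linked in $V_j$. ∎
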